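# A short proof of Debin's compactness theorem for surfaces of bounded integral curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debin proved that metrics of bounded integral curvature on a closed surface subconverge uniformly, up to diffeomorphisms, under bounds on the area, the contractibility radius and the local positive curvature. We give a short proof. We uniformize smooth approximations, apply one length–area inequality three times, and use the Arzelà–Ascoli theorem. The proof needs no potential theory and no form of Reshetnyak's convergence theorem. It also shows that Debin's curvature bound $2\pi-\delta$ can be replaced by any constant.

## 1. Introduction

Let $\Sigma$ be a closed connected smooth surface, orientable or not. A length metric $d$ inducing the topology of $\Sigma$ has *bounded integral curvature* (BIC) if it is a uniform limit of Riemannian distances $d_{g_j}$ with $\sup_j\int|K_{g_j}|\,dA_{g_j}<\infty$. This is equivalent to Alexandrov's definition [1, 16]. Such a metric has a curvature measure $\omega=\omega^+-\omega^-$. Its area is the Hausdorff measure $\mathcal H^2$ [8, §6.3].

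We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls. The condition $\operatorname{cont}(d)\ge c$ on the *contractibility radius* means that every closed ball of radius $s\in(0,c)$ is homeomorphic to a closed disc. For positive $A,c,\varepsilon,\Lambda$, let $\mathcal M$ be the class of BIC metrics on $\Sigma$ with

$$\omega^+(B(x,\varepsilon))\le\Lambda\ \text{ for all }x,\qquad \operatorname{cont}(d)\ge c,\qquad \operatorname{Area}(\Sigma,d)\le A.$$

**Theorem.** *Let $d_m\in\mathcal M$. After passing to a subsequence, there are diffeomorphisms $\psi_m$ of $\Sigma$ and a BIC metric $d$ such that $\psi_m^*d_m\to d$ uniformly on $\Sigma\times\Sigma$.*

The main theorem of Debin [6] is the case $\Lambda=2\pi-\delta$.

### Previous work

Debin works in singular conformal charts. He bounds the harmonic part of the conformal factor and controls the conformal images of balls. He then embeds the surfaces in a Euclidean space, constructs a limit surface and projections onto it, and applies Reshetnyak's convergence theorem [14, Theorem 7.3.1].

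The other approaches I know also rest on substantial theorems about singular surfaces.

- Chen and Li [5] prove a global form of Reshetnyak's theorem, over convergent constant-curvature backgrounds, by blow-up analysis.
- Burago [3] proves a uniform bi-Lipschitz equivalence theorem, building on work of Shioya [15], Bonk–Lang and Belen'kii–Burago. It implies Debin's theorem once the diameter and total curvature have been bounded.
- Dott [7] passes from Gromov–Hausdorff convergence to uniform convergence. He uses the topological structure of the limit spaces and Jakobsche's $\alpha$-approximation theorem.
- Controlled parametrizations are also provided by quantitative quasisymmetric uniformization of metric surfaces [2, 9, 10].

### What is new

The contribution is a proof that uses none of these theorems and no lemma of [6]. Two observations make it short.

First, the limit does not have to be identified, so the conformal factors never have to be estimated. It is enough to show that the distances are equicontinuous and that their limit separates points.

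Second, both facts can be proved using smooth approximations of the $d_m$. The approximations need not belong to $\mathcal M$, because all the discs we need can be taken from $d_m$ itself.

The proof works for arbitrary $\Lambda$. Section 4, which is not needed for the Theorem, shows in addition that the limit lies in $\mathcal M$.

The individual tools are classical. Constant-curvature backgrounds are used for this problem in [5]. Step 3 below is the Courant–Lebesgue lemma with the three-point normalization. The logarithmic test function of Step 5 is standard in quasiconformal geometry. Uniformizing approximating surfaces and passing to a limit is also the strategy of Ntalampekos and Romney [13].

## 2. Tools

We use elementary Riemannian geometry and surface topology. This includes Gauss–Bonnet, invariance of domain, and the fact that an embedded closed disc in $\Sigma$ has connected complement. We also quote four classical results.

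**(A) Approximation.** Every BIC metric is a uniform limit of Riemannian distances $d_{g_j}$ with $\int K^+_{g_j}\,dA_{g_j}\to\omega^+(\Sigma)$. The polyhedral version is [1, Ch. VII, Theorem 7], and one rounds off each vertex keeping the sign of its curvature; see also [14]. Debin uses this too. It is the only property of $\omega$ that we need.

**(B) Uniformization.** Every smooth Riemannian metric on $\Sigma$ is conformal to one of constant curvature $k=\operatorname{sign}\chi(\Sigma)$.

**(C) Collar lemma** [4, Theorem 4.1.1]. A simple closed geodesic of length $\ell$ on a closed orientable hyperbolic surface has an embedded collar of half-width $\operatorname{arsinh}(1/\sinh(\ell/2))$. This exceeds $1$ when $\ell\le1$.

**(D) Smoothing** [12]. Every homeomorphism between closed smooth surfaces is a uniform limit of diffeomorphisms.

The next three lemmas concern smooth metrics and are well known. We include their proofs. The first is the Fiala–Hartman area bound (compare [15]).

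**Lemma 1.** *Let $g$ be a Riemannian metric on $\Sigma$ with $\int K^-dA_g\le\Omega$. For every $x\in\Sigma$ and every Borel function $F\ge0$,*
$$\int_\Sigma F(d_g(x,\cdot))\,dA_g\le(2\pi+\Omega)\int_0^\infty F(t)\,t\,dt.$$

*Proof.* In polar coordinates at $x$ we have $g=dt^2+J^2d\theta^2$ for $0<t<T(\theta)$, where $T(\theta)$ is the cut distance. These coordinates cover $\Sigma$ up to a null set. Put $\kappa(\theta)=\int_0^{T(\theta)}K^-J\,dt$, so that $\int\kappa\,d\theta\le\Omega$. The Jacobi equation gives
$$\partial_tJ=1-\int_0^tKJ\le1+\kappa(\theta).$$
Hence $J\le(1+\kappa(\theta))\,t$. Multiply by $F(t)$ and integrate. ∎

**Lemma 2 (length–area).** *Let $g$ and $h$ be conformal metrics on an annulus $I\times S^1$, with $h=dt^2+J^2d\theta^2$. Let $f\ge0$ be a Borel function and let $\lambda\ge 0$. Suppose that each curve $C_t=\{t\}\times S^1$ has $h$-length at most $b(t)$ and satisfies $\int_{C_t}f\,ds_g\ge\lambda$. Then*
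$$\lambda^2\int_I\frac{dt}{b(t)}\le\int f^2\,dA_g.$$

*Proof.* Write $g=u^2h$. By Cauchy–Schwarz, $\lambda^2\le b(t)\int_{C_t}f^2u^2\,ds_h$. Divide by $b(t)$ and integrate in $t$. ∎

The third lemma is a weak form of the Mahler–Mumford theorem [11].

**Lemma 3.** *Let $h_m$ be metrics on $\Sigma$ of constant curvature $k\in\{-1,0,1\}$, with bounded areas and injectivity radii at least $a>0$. After passing to a subsequence, there are a constant $L$ and $L$-bi-Lipschitz homeomorphisms $\varphi_m:(\Sigma,h_1)\to(\Sigma,h_m)$.*

*Proof.* Put $r=\min(a,1)/10$. Take a maximal $r$-separated set in $(\Sigma,h_m)$ and its Delaunay decomposition. The faces are the convex polygons inscribed in circles that pass through at least three points of the set and enclose none. By maximality, these circles have radius at most $r$. Cut the faces into triangles along diagonals. All edges are shorter than $a/2$, so the result is a simplicial triangulation.

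The number of vertices is bounded, because the balls of radius $r/2$ about them are disjoint and embedded. Along a subsequence, all the triangulations are therefore isomorphic to one complex $P$. We give $P$ the metric made of unit equilateral triangles.

Each triangle in $(\Sigma,h_m)$ has sides at least $r$ and circumradius at most $r$. Up to congruence, such triangles form a compact family. None is degenerate, since three distinct points of a small circle are not collinear.

Realize the model plane in $\mathbb R^3$ as the hyperboloid, the plane $x_3=1$, or the unit sphere. Parametrize a triangle with vertices $v_i$ by sending barycentric coordinates $(t_i)$ to the point on the ray through $\sum t_iv_i$. By compactness, these parametrizations are uniformly bi-Lipschitz. They agree on common edges, since the isometries of the model are linear. So they define uniformly bi-Lipschitz homeomorphisms $F_m:P\to(\Sigma,h_m)$. Take $\varphi_m=F_m\circ F_1^{-1}$. ∎

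## 3. Proof of the Theorem

For a metric in $\mathcal M$, a closed ball of radius less than $c$ is a disc. It cannot equal $\Sigma$ or contain a noncontractible loop. Hence:

- **(i)** every point is at distance at least $c$ from some other point;
- **(ii)** every noncontractible loop has diameter at least $c$.

### Step 1. Smooth approximations with uniform bounds

Let $d\in\mathcal M$ and $r_0=\min(\varepsilon,c)/2$. We claim that
$$\operatorname{Area}B(x,r_0)\ge\pi r_0^2/8\qquad\text{for all }x.\tag{1}$$

Choose $y$ with $d(x,y)\ge c$. For $0<t<r_0$, let $\Gamma_t$ be the boundary circle of the disc $\bar B(x,t)$. By invariance of domain, it is the frontier of this disc in $\Sigma$. So it lies in $\{d(x,\cdot)=t\}$ and separates $x$ from $y$.

We have $\operatorname{diam}\Gamma_t\ge t$. Otherwise $\Gamma_t$ lies in a closed ball of radius less than $t$ centred on $\Gamma_t$. This ball is a disc containing neither $x$ nor $y$. Its complement is then a connected set that contains $x$ and $y$ and misses $\Gamma_t$, which is impossible.

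Now cover $B(x,r_0)$ by countably many sets $E_i$ of diameters $\delta_i$. Since $\Gamma_t$ is connected, the diameters of the sets meeting $\Gamma_t$ add up to at least $t$. The values of $t$ for which $E_i$ meets $\Gamma_t$ lie in an interval of length $\delta_i$. Integrating in $t$ gives $\sum\delta_i^2\ge r_0^2/2$. Since $\mathcal H^2$ is defined by the sums $\frac\pi4\sum\delta_i^2$, this proves (1).

By (1), a maximal $2r_0$-separated set has at most $N=8A/(\pi r_0^2)$ points. The open balls of radius $2r_0\le\varepsilon$ about these points cover the connected space $\Sigma$. Therefore
$$\omega^+(\Sigma)\le N\Lambda,\qquad\operatorname{diam}(\Sigma,d)\le4r_0N.\tag{2}$$

By (A), we can choose Riemannian metrics $g_m$ with $\int K^+_{g_m}dA_{g_m}\le N\Lambda+1$ and
$$\eta_m:=\sup|d_m-d_{g_m}|\le\min(1/m,\,c/2).$$
Gauss–Bonnet bounds $\int K^-_{g_m}dA_{g_m}$. Lemma 1, with $F$ the indicator of $[0,4r_0N+1]$, then bounds the area. So there are constants $\Omega$ and $V$, independent of $m$, with
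$$\int|K_{g_m}|\,dA_{g_m}\le\Omega,\qquad\operatorname{Area}(g_m)\le V.\tag{3}$$

### Step 2. Uniformization

Let $h_m$ be a metric of constant curvature $k$ conformal to $g_m$. If $k=0$, normalize its area to $1$. In all cases the area of $h_m$ is independent of $m$.

If $\Sigma=S^2$, we make one more normalization. By (i) there is a $d_m$-shortest path of length $c$. Its ends and midpoint are three points at mutual $d_m$-distances at least $c/2$. Using a Möbius transformation, choose $h_m$ so that these points are equally spaced on a great circle.

We claim that
$$\operatorname{inj}(h_m)\ge2a,\qquad\text{where } a:=\tfrac18\min\bigl(1,\,c^2/(4V)\bigr).\tag{4}$$

For $k=1$ the injectivity radius is at least $\pi/2$, so assume $k\le0$. Let $\hat\Sigma$ be $\Sigma$ if it is orientable, and its orientable double cover otherwise, with the lifted metrics. A shortest closed $h_m$-geodesic $\gamma$ in $\hat\Sigma$ is simple. Its length $\ell$ is at most $4\operatorname{inj}(h_m)$, because $\Sigma$ has a closed geodesic of length $2\operatorname{inj}(h_m)$, and its double lifts to $\hat\Sigma$. If $\ell>1$, then (4) follows.

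If $\ell\le1$, the parallel curves $C_t$, $0<t<1$, on one side of $\gamma$ foliate an embedded annulus. For $k=-1$ this is (C). For $k=0$, the torus cut along $\gamma$ is a cylinder of height at least $1/\ell\ge1$.

Each $C_t$ has $h_m$-length at most $\ell\cosh1\le2\ell$. It projects to a noncontractible loop in $\Sigma$, so by (ii) its $g_m$-length is at least $2(c-\eta_m)\ge c$. Lemma 2 with $f=1$ gives $c^2/(2\ell)\le2V$. This proves (4).

We record two consequences. First, an $h_m$-circle of radius $t\le a$ bounds an embedded disc and has $h_m$-length at most $2\pi\sinh t\le7t<1$. Second, for every $x$,
$$\operatorname{diam}_{d_m}\bigl(\Sigma\setminus\bar B_{h_m}(x,a)\bigr)\ge c/2.\tag{5}$$
Indeed, if $\Sigma=S^2$, this set contains two of the three chosen points. Otherwise, a noncontractible loop can be pushed off the disc $\bar B_{h_m}(x,a)$, and (ii) applies.

### Step 3. A modulus of continuity

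For $0<r<a$, put $\lambda(r)=\sqrt{8V/\log(a/r)}$. This tends to $0$ as $r\to0$. We claim that, whenever $s:=\lambda(r)+\eta_m<c/4$,
$$d_{h_m}(x,y)\le r\quad\Longrightarrow\quad d_m(x,y)\le2\lambda(r)+2\eta_m.\tag{6}$$

Apply Lemma 2, with $f=1$ and $b(t)=7t$, to the $h_m$-circles $C_t$ about $x$ with $r<t<a$. It shows that some $C_t$ has $g_m$-length less than $\lambda(r)$. This circle lies in a closed $d_m$-ball $\Delta$ of radius $s$, which is a disc of $d_m$-diameter at most $2s<c/2$.

The set $\Sigma\setminus\Delta$ is connected and misses $C_t$. By (5), it contains a point outside $\bar B_{h_m}(x,t)$. It therefore lies entirely outside that ball. Thus $\bar B_{h_m}(x,t)\subset\Delta$, which proves (6).

### Step 4. Passing to a limit

By (4), Lemma 3 applies. Pass to the subsequence it provides, and put
$$\sigma=d_{h_1},\qquad D_m=\varphi_m^*d_m.$$

Let $\zeta>0$. By (6), there are $r>0$ and $m_0$ such that $\sigma(x,y)\le r/L$ implies $D_m(x,y)<\zeta$ for all $m\ge m_0$. Each of the finitely many remaining $D_m$ is uniformly continuous. So, after decreasing $r$, the implication holds for all $m$.

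By the triangle inequality, the $D_m$ are equicontinuous on $\Sigma\times\Sigma$. They are uniformly bounded by (2). By Arzelà–Ascoli, a subsequence converges uniformly to a continuous pseudometric $d$. Since $\eta_m\to0$, we also have $\varphi_m^*d_{g_m}\to d$ uniformly.

### Step 5. The limit separates points

Suppose that some equivalence class $Z$ of the relation $d=0$ has more than one point. The set $Z$ is closed, and $Z\ne\Sigma$ because $d$ has diameter at least $c$, by (i). Since $\Sigma$ is connected, $Z$ has a boundary point $x$.

Choose $y\in Z\setminus\{x\}$ and put $\tau=\frac12\min(a,\sigma(x,y)/L)$. Then choose $w\notin Z$ with $\sigma(x,w)<\tau/L$. By continuity, there are $R>0$ and $\beta\in(0,\tau)$ such that
$$d(x,\cdot)>2R\quad\text{on }\bar B_\sigma(w,L\beta).\tag{7}$$

Let $x_m,y_m,w_m$ be the images of $x,y,w$ under $\varphi_m$, and set
$$\rho_m=d_{g_m}(x_m,\cdot),\qquad r_m=\rho_m(y_m),\qquad t_m=d_{h_m}(x_m,w_m).$$
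Then $t_m<\tau$, $r_m>0$, and $r_m\to d(x,y)=0$.

Consider the $h_m$-circles $C_t$ about $x_m$ with $t_m<t<t_m+\beta$. Their radii satisfy
$$t<2\tau\le\min\bigl(a,\,d_{h_m}(x_m,y_m)\bigr).$$
For large $m$, every such circle has the following two properties.

- It meets a $g_m$-shortest path from $x_m$ to $y_m$. So it contains a point where $\rho_m\le r_m$.
- It meets the radial $h_m$-geodesic through $w_m$ within $h_m$-distance $\beta$ of $w_m$. So, by (7) and uniform convergence, it contains a point where $\rho_m>R$.

Let $f=1/\rho_m$ on $\{r_m<\rho_m<R\}$, and $f=0$ elsewhere. Since $\rho_m$ is $1$-Lipschitz for $g_m$, the two properties give
$$\int_{C_t}f\,ds_{g_m}\ge\log(R/r_m).$$
Lemma 2 with $b=1$, followed by Lemma 1, yields
$$\beta\,\log^2(R/r_m)\le\int_\Sigma f^2\,dA_{g_m}\le(2\pi+\Omega)\log(R/r_m).$$
This is impossible as $r_m\to0$. Hence $d$ is a metric.

### Step 6. Conclusion

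A continuous metric on a compact space induces its topology, so $d$ induces the topology of $\Sigma$. For any two points, a subsequence of their $D_m$-midpoints converges to a $d$-midpoint. A compact metric space with midpoints is a length space, so $d$ is a length metric.

By (D), choose diffeomorphisms $\psi_m$ with $d_m(\psi_m(x),\varphi_m(x))\le1/m$ for all $x$. Then $|\psi_m^*d_m-D_m|\le2/m$, so $\psi_m^*d_m\to d$ uniformly.

The distances of the smooth metrics $\psi_m^*g_m$ also converge uniformly to $d$. Their total absolute curvatures are at most $\Omega$, by (3). Thus $d$ is a BIC metric by definition. ∎

## 4. Complement: the limit belongs to the class

Debin's statement does not assert that $d\in\mathcal M$. We check this here, so that $\mathcal M$ is compact modulo diffeomorphisms in the literal sense.

**Proposition.** *If $d_m\in\mathcal M$ converge uniformly to a BIC metric $d$, then $d\in\mathcal M$.*

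*Proof.* Balls without a subscript refer to $d$.

*Area and curvature.* By (2) and Gauss–Bonnet, $|\omega_m|(\Sigma)$ is bounded. Under this condition, uniform convergence of BIC metrics implies weak convergence of their curvature measures and of their area measures [1, pp. 240–241, 269]. Hence $\operatorname{Area}(\Sigma,d)\le A$.

Let $0\le f\le1$ be continuous with compact support in $B(x,\varepsilon)$. For large $m$ its support lies in $B_{d_m}(x,\varepsilon)$, so $\int f\,d\omega=\lim\int f\,d\omega_m\le\Lambda$. Taking the supremum over $f$ gives $\omega^+(B(x,\varepsilon))\le\Lambda$.

*Contractibility radius.* Let $Q=\bar B(x,s)$ with $0<s<c$. We use a classical characterization of the disc: a nondegenerate locally connected continuum in $S^2$, with no cut point and with connected complement, is a closed disc. This follows from [17, Ch. VI, §2] and the Schoenflies theorem.

Put $e_m=\sup|d_m-d|+1/m$. For large $m$, the ball $\Delta_m=\bar B_{d_m}(x,s+e_m)$ is a disc containing $Q$ in its interior. Any two points outside $Q$ lie outside some such $\Delta_m$, so $\Sigma\setminus Q$ is connected. Collapsing the complement of the interior of one $\Delta_m$ to a point embeds $Q$ in $S^2$ with connected complement.

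The continuum $Q$ has no cut point, because its dense subset $B(x,s)$ is a connected open subset of a surface.

Finally, for $0<\zeta<s$, choose a finite $\zeta$-net in $\bar B(x,s-\zeta)$. Every point of $Q$ is joined to a net point by a path in $Q$ of length at most $2\zeta$. So $Q$ is a finite union of connected sets of diameter at most $4\zeta$. By Sierpiński's criterion [17, Ch. I], $Q$ is locally connected. Hence $Q$ is a closed disc. ∎
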